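\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Sharp Bounds on Neutral Higgs Boson Production in SU(3)$_L\otimes$U(1)$_N$ Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The SU(3)$_L\otimes$U(1)$_N$ models with three scalar triplets contain three CP-even Higgs bosons which can be produced in $e^+e^-\to ZH_i^0$. We determine the complete set of values that the three tree-level cross sections can take, with no approximation in the scalar mixing or in the $Z$--$Z'$ mixing. Every point of this set is realized at the global minimum of a stable potential. If the heavy leptons are charged, no scalar mixing can switch off the production of both nonstandard Higgs bosons, and we give their smallest summed rate in closed form. From it we obtain a lower bound on their cross section which depends on the potential only through the vacuum expectation values, the pseudoscalar mass and an upper limit on the quartic couplings.
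\end{abstract}

\maketitle

\section{Introduction}

The discovery of a Higgs boson at 125 GeV \cite{LHC} confirmed the mechanism of mass generation of the standard model, but did not tell us how many scalars take part in it. At a lepton collider the natural place to look for more is the process $e^+e^-\to ZH$, in which the scalar can be seen through the recoil of the $Z$ however it decays. Sum rules for the couplings \cite{GHW} and masses guarantee a minimum rate for this process in large classes of models \cite{KOT,DY,EG}. These ``no-lose'' theorems concern the first Higgs boson. If one adds doublets and singlets to the standard model, the observed state can carry the whole $ZZH$ coupling, and all the other tree-level rates then vanish. This is the alignment limit \cite{GH}.

The models based on SU(3)$_C\otimes$SU(3)$_L\otimes$U(1)$_N$ (3-3-1 models) \cite{PPF,PT,FLT} relate the number of families to the number of colors through anomaly cancellation. They have a richer Higgs sector and a $Z'$ boson, which gives a second amplitude for $e^+e^-\to ZH$. Cieza Montalvo and Tonasse \cite{CT} computed the production of two neutral scalars in the version with charged heavy leptons \cite{PT} and concluded that the signals can be significant. They used aligned scalar eigenstates, neglected the $Z$--$Z'$ mixing and fixed the parameters at sample values. The study was continued for $e^+e^-$ colliders in Ref.~\cite{C14} and for the LHC in Refs.~\cite{CLHC}; see Ref.~\cite{NL} for the version with right-handed neutrinos. In U(1)$'$ models, Ref.~\cite{DP} included both neutral bosons at a particular minimum of the potential and found a scalar with only a $ZZ'$ coupling, and Ref.~\cite{Ham} examined the $ZZH$ sum rule. The scalar mixing, however, is free, and the $Z$ and $Z'$ amplitudes can cancel. As far as we know, neither the range of the possible rates nor a mixing-independent lower bound for a second scalar has been given.

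In this work we obtain both. Let $r_i$ be the cross section for $ZH_i^0$ divided by the cross section $\sigma_0$ for a standard Higgs boson of the same mass. We show that the possible rates are exactly those with
\[
r_1+r_2+r_3=k_++k_-,\qquad 0\le r_i\le k_+ ,
\]
where $k_\pm$ are explicit functions of the gauge sector and of the beam parameters. Thus $r_2+r_3\ge k_-$. For unpolarized beams $k_-$ is positive if and only if the third member of the lepton triplet is charged, because a cancellation arranged for left-handed electrons then fails for right-handed ones. Since a scalar may be too heavy to be produced, we also prove
\[
\sigma(ZH_2^0)+\sigma(ZH_3^0)\ \ge\ k_-\,\sigma_0(\bar m),
\]
for a mass $\bar m$ given in Eq.~(\ref{mbar}), whenever $\bar m$ is not too close to the kinematic limit. The use of a mean squared mass for this purpose comes from Refs.~\cite{KOT,EG}.

The paper is arranged as follows. Section II describes the models and shows which scalar mixings can occur. In Sec.~III we compute the cross sections and derive the bounds. Section IV gives numerical examples and our conclusions.

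\section{Basic facts about the 3-3-1 models}

The electric charge is $Q=T_3+Y$, with $Y=\beta T_8+N$. The left-handed leptons form triplets $(\nu_\ell,\ell,P_\ell)_L$ and the right-handed ones are singlets. The charge of $P_\ell$ is
\begin{equation}
Q_P=-\tfrac12\left(1+\sqrt3\,\beta\right).
\end{equation}
The model of Refs.~\cite{PT,CT} has $\beta=-\sqrt3$ and $Q_P=1$. For $\beta=1/\sqrt3$ we have $Q_P=-1$, while $\beta=-1/\sqrt3$ gives the model with right-handed neutrinos \cite{FLT}. We assume that the electron does not mix with the $P_\ell$. The quark assignments play no role below.

There are three scalar triplets $\Phi_a=\eta,\rho,\chi$. The first component of $\eta$, the second of $\rho$ and the third of $\chi$ are neutral. We call these the diagonal components and write them as $(v_a+\xi_a+i\zeta_a)/\sqrt2$, with $v_a>0$. The other components have no vacuum expectation value (VEV). We put $v_\eta=v_W\cos\theta$ and $v_\rho=v_W\sin\theta$.

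After the photon is removed, two diagonal gauge fields $\mathbf Z=(Z_0,Z_0')$ remain. A field couples to them with the vector of charges $\left(g_1(T_3-s_W^2Q),\ g_2(\sqrt3\,T_8-\omega Y)\right)$, where \cite{DMO,BFG}
\begin{equation}
g_1=\frac{g}{c_W},\qquad g_2=\frac{g}{\sqrt{3(1-\beta^2t_W^2)}},\qquad \omega=\sqrt3\,\beta\,t_W^2 ,
\end{equation}
and $s_W$, $c_W$, $t_W$ are the sine, cosine and tangent of the weak angle. For the diagonal scalars these vectors are
\begin{equation}
q_\eta=\tfrac12\left(g_1,\,g_2(1+\omega)\right),\quad
q_\rho=\tfrac12\left(-g_1,\,g_2(1-\omega)\right),\quad
q_\chi=(0,\,-g_2).
\end{equation}
For an electron of chirality $X=L,R$ they are $e_X=(g_1\epsilon_X,\,g_2\epsilon_X')$, with
\begin{equation}
\epsilon_L=s_W^2-\tfrac12,\qquad \epsilon_R=s_W^2,\qquad
\epsilon_L'=\tfrac12(1+\omega),\qquad \epsilon_R'=\omega .
\end{equation}
Writing $x\wedge y=x_1y_2-x_2y_1$, we have $q_\eta+q_\rho+q_\chi=0$ and
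\begin{eqnarray}
q_\eta\wedge q_\rho&=&q_\rho\wedge q_\chi\ =\ q_\chi\wedge q_\eta\ =\ \tfrac12g_1g_2,\label{qq}\\
e_L\wedge e_R&=&-\tfrac12g_1g_2\left(s_W^2+\omega c_W^2\right)\ =\ g_1g_2\,s_W^2\,Q_P .\label{ee}
\end{eqnarray}

The scalar kinetic terms contain
\begin{equation}
{\cal L}=\tfrac12\sum_a(v_a+\xi_a)^2\,(q_a\cdot\mathbf Z_\mu)(q_a\cdot\mathbf Z^\mu),
\label{kin}
\end{equation}
so the gauge boson mass matrix is ${\cal N}=\sum_av_a^2q_aq_a^T$, that is,
\begin{eqnarray}
&&{\cal N}_{11}=\tfrac14g_1^2v_W^2,\qquad {\cal N}_{12}=\tfrac14g_1g_2v_W^2(\cos2\theta+\omega),\nonumber\\
&&{\cal N}_{22}=g_2^2\left[v_\chi^2+\tfrac14v_W^2\left(1+\omega^2+2\omega\cos2\theta\right)\right].
\label{gm}
\end{eqnarray}
Its eigenvalues are $M_Z^2<M_{Z'}^2$. The eigenvectors are $u=(\cos\phi,-\sin\phi)$ and $u'=(\sin\phi,\cos\phi)$, with $\tan\phi={\cal N}_{12}/({\cal N}_{22}-M_Z^2)$. We define
\begin{equation}
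G_a=\frac{v_a\,(q_a\cdot u)}{M_Z},\qquad S^2=4\sum_{a<b}G_a^2G_b^2 .
\end{equation}
The $G_a$ are the components of the Goldstone boson of the $Z$, and $\sum_aG_a^2=1$. By Eq.~(\ref{qq}) no two of the $q_a$ are parallel. Hence at most one $G_a$ vanishes, and $S^2>0$. For $v_\chi\gg v_W$ we have $S^2\to\sin^22\theta$.

The Higgs potential is
\begin{equation}
V=\sum_a\mu_a^2\,\Phi_a^\dagger\Phi_a+\sum_{a,b}L_{ab}\,(\Phi_a^\dagger\Phi_a)(\Phi_b^\dagger\Phi_b)
+\tfrac12\left(f\epsilon^{ijk}\eta_i\rho_j\chi_k+\mbox{H.c.}\right)+V' .
\label{pot}
\end{equation}
In the notation of Ref.~\cite{CT}, the symmetric matrix $L$ has diagonal entries $\lambda_1,\lambda_2,\lambda_3$ and off-diagonal entries $\lambda_4/2,\lambda_5/2,\lambda_6/2$. The part $V'$ is quadratic in the products $\Phi_a^\dagger\Phi_b$ with $a\ne b$. It consists of $\lambda_7|\rho^\dagger\eta|^2+\lambda_8|\chi^\dagger\eta|^2+\lambda_9|\rho^\dagger\chi|^2$ and of terms allowed for special $\beta$, such as $\lambda_{10}(\eta^\dagger\rho)(\eta^\dagger\chi)+\mbox{H.c.}$ For $\beta=-\sqrt3$, Eq.~(\ref{pot}) is the general renormalizable potential. For $\beta=\pm1/\sqrt3$ it is the usual one with a softly broken $Z_2$ symmetry \cite{KKK}.

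No term of $V$ is linear in the off-diagonal components, so these do not mix with $\xi_a$ and $\zeta_a$. The stationarity conditions make $f$ real and give
\begin{equation}
\mu_a^2=\frac{F}{v_a^2}-\sum_bL_{ab}v_b^2,\qquad F=-\frac{f\,v_\eta v_\rho v_\chi}{2\sqrt2}.
\label{tad}
\end{equation}
The mass matrix of the $\zeta_a$ is $F/(v_av_b)$. It describes two Goldstone bosons and one pseudoscalar $A^0=\sum_ac_a\zeta_a$, where $c$ is the unit vector with $c_a\propto1/v_a$. The pseudoscalar has $M_A^2=F\sum_av_a^{-2}$. The mass matrix of the $\xi_a$ is
\begin{equation}
{\cal M}^2_{ab}=2L_{ab}v_av_b+M_A^2\,C_{ab},\qquad C_{ab}=2c_a^2\delta_{ab}-c_ac_b .
\label{sm}
\end{equation}
Its eigenstates are $H_i^0=\sum_aO_{ia}\xi_a$, with masses $m_i$, and we denote the rows of the orthogonal matrix $O$ by $O_i$. The observed boson is $H_1^0$, and no ordering of the masses is assumed. Reference~\cite{CT} takes $O_1=(\cos\theta,\sin\theta,0)$ and $O_2=(\sin\theta,-\cos\theta,0)$.

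To establish that our bounds are attained, we need to know which $O$ can occur. Equation~(\ref{sm}) can always be solved for $L$ \cite{CGP,KKK}, but the resulting vacuum need not be the global one \cite{KKK}. The following sufficient condition will be enough. {\it Choose any VEVs, any orthogonal $O$, any $m_i>0$ and any $M_A>0$ such that}
\begin{equation}
M_A^2\sum_i\frac{(O_i\cdot\hat c)^2}{m_i^2}<1,\qquad \hat c=(c_\eta,-c_\rho,c_\chi).
\label{glob}
\end{equation}
{\it Then there is a potential (\ref{pot}), bounded from below, which has these data at its global minimum.}

Indeed, fix $F$ from $M_A$, $L$ from Eq.~(\ref{sm}) and $\mu_a^2$ from Eq.~(\ref{tad}). Keep only $\lambda_{7,8,9}>0$ in $V'$, so that $V'\ge0$. For an arbitrary field configuration put $x_a=\sqrt2\,|\Phi_a|/v_a$ and $d_a=x_a^2-1$. Hadamard's inequality $|\epsilon^{ijk}\eta_i\rho_j\chi_k|\le|\eta||\rho||\chi|$ gives
\begin{equation}
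V-V_{\rm vac}\ge\tfrac14\sum_{a,b}L_{ab}v_a^2v_b^2d_ad_b+\tfrac12F\Big(\sum_ax_a^2-2x_\eta x_\rho x_\chi-1\Big).
\end{equation}
Since $2x_\eta x_\rho x_\chi\le x_\eta^2x_\chi^2+x_\rho^2$, the last bracket is at least $-d_\eta d_\chi$. We now set $n_a=v_ad_a$, eliminate $L$ with Eq.~(\ref{sm}) and use $M_Ac_av_a=\sqrt F$. The result is
\begin{equation}
8\,(V-V_{\rm vac})\ge n^T{\cal M}^2n-F(d_\eta-d_\rho+d_\chi)^2=n^T{\cal M}^2n-M_A^2(\hat c\cdot n)^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $(\hat c\cdot n)^2\le(n^T{\cal M}^2n)\sum_i(O_i\cdot\hat c)^2/m_i^2$. Condition (\ref{glob}) therefore gives $V\ge V_{\rm vac}$, as claimed. It holds for small enough $M_A$, so every $O$ occurs with every set of CP-even masses.

\section{Production cross sections and their bounds}

We work at tree level, with a massless electron and on-shell final particles. The process $e^+e^-\to ZH_i^0$ then proceeds through $Z$ and $Z'$ exchange in the $s$ channel. By Eq.~(\ref{kin}), the vertex joining $H_i^0$, the outgoing $Z$ and the field $\mathbf Z$ is $2iM_Zg^{\mu\nu}\sum_aO_{ia}G_aq_a$. Let $B$ be the $3\times2$ matrix with rows $G_aq_a$, and define
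\begin{equation}
D(s)=\frac{uu^T}{s-M_Z^2}+\frac{u'u'^T}{s-M_{Z'}^2},\qquad
y_X=\frac{2(s-M_Z^2)}{g_1^2}\,D(s)\,e_X .
\end{equation}
Up to a phase, the amplitude is
\begin{equation}
{\cal A}_X=\frac{g_1^2M_Z}{s-M_Z^2}\,(OBy_X)_i\;j_X\cdot\varepsilon^* ,
\end{equation}
where $j_X^\mu$ is the chiral electron current and $\varepsilon$ is the polarization of the $Z$. The sum of $|j_X\cdot\varepsilon^*|^2$ over polarizations is $s\,(2+p^2\sin^2\vartheta/M_Z^2)$, where $p$ and $\vartheta$ are the momentum and the angle of the $Z$ in the center of mass frame. We obtain
\begin{equation}
\frac{d\sigma_i}{d\cos\vartheta}=\frac{g_1^4\,p\,(2M_Z^2+p^2\sin^2\vartheta)}{16\pi\sqrt s\,(s-M_Z^2)^2}\sum_Xw_X\left|(OBy_X)_i\right|^2 .
\end{equation}
Here $w_{L,R}=(1\mp P_-)(1\pm P_+)/4$, and $P_\mp$ are the longitudinal polarizations of the $e^\mp$ beams.

Let $W=\sum_Xw_X\epsilon_X^2$. Integrating over the angle, we find
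\begin{eqnarray}
\sigma_i&=&r_i\,\sigma_0(m_i),\qquad r_i=O_i^TKO_i,\label{ri}\\
K&=&BEB^T,\qquad E=\frac1W\sum_Xw_X\,{\rm Re}\left(y_Xy_X^\dagger\right),\label{K}\\
\sigma_0(m)&=&\frac{W g_1^4M_Z^3\,\Psi(\gamma)}{12\pi\sqrt s\,(s-M_Z^2)^2},\qquad
\gamma=\frac{s+M_Z^2-m^2}{2M_Z\sqrt s},\label{s0}
\end{eqnarray}
where $\Psi(\gamma)=(\gamma^2+2)\sqrt{\gamma^2-1}$ for $\gamma\ge1$, and $\Psi=0$ otherwise. The function $\sigma_0$ is the standard model cross section written with the couplings $g_1$ and $s_W$. Equation~(\ref{ri}) defines $r_i$ also when $H_i^0$ is too heavy to be produced.

The matrix $K$ does not depend on the scalar masses or mixing. It is positive semidefinite and its range lies in the plane $\Pi$ spanned by the two columns of $B$. Its eigenvalues are therefore $k_+\ge k_-\ge0$ and $0$, where $k_\pm$ are the eigenvalues of the $2\times2$ matrix $EB^TB$. The Cauchy--Binet formula and Eqs.~(\ref{qq}) and (\ref{ee}) give
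\begin{eqnarray}
\det(B^TB)&=&\sum_{a<b}G_a^2G_b^2\,(q_a\wedge q_b)^2=\frac{g_1^2g_2^2S^2}{16},\label{CB}\\
\det E&=&\frac{w_Lw_R}{W^2}(y_L\wedge y_R)^2=\frac{w_Lw_R}{W^2}\left(\frac{4g_2s_W^2Q_P}{g_1^3}\,\frac{s-M_Z^2}{s-M_{Z'}^2}\right)^2 .
\end{eqnarray}
We then have
\begin{eqnarray}
k_\pm&=&\tfrac12\left(\tau\pm\sqrt{\tau^2-4\delta}\right),\qquad
\tau=\frac1W\sum_{X,a}w_XG_a^2\,|q_a\cdot y_X|^2,\label{kpm}\\
\delta&=&w_Lw_R\left(\frac{s_W^2\,Q_P\,S\,\Omega}{W}\right)^2,\qquad
\Omega=\frac{g_2^2}{g_1^2}\,\frac{s-M_Z^2}{M_{Z'}^2-s}.\label{delta}
\end{eqnarray}
These expressions hold to all orders in $v_W/v_\chi$. Since $S\Omega\ne0$, we see that $k_->0$ exactly when $Q_P\neq0$ and $w_Lw_R\ne0$.

Near the $Z'$ pole one must put the widths into $D$. Equations~(\ref{ri})--(\ref{s0}) and all the statements below in terms of $K$ remain valid. For a Hermitian $2\times2$ matrix $H$ we have $\det{\rm Re}\,H=\det H+({\rm Im}\,H_{12})^2$. Equation~(\ref{delta}) thus becomes a lower bound on $\delta=k_+k_-$, with $\Omega^2$ replaced by $(g_2/g_1)^4(s-M_Z^2)^4|\det D|^2$.

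We can now give the range of the rates. {\it Fix the gauge couplings, the VEVs, the beam parameters and the three masses $m_i$. Then every potential (\ref{pot}) gives rates with}
\begin{equation}
r_1+r_2+r_3=k_++k_-,\qquad 0\le r_i\le k_+ .
\label{range}
\end{equation}
{\it Conversely, every triple satisfying (\ref{range}) occurs at the global minimum of a potential bounded from below. In particular}
\begin{equation}
R\equiv r_2+r_3\ \ge\ k_- ,
\label{floor}
\end{equation}
{\it and equality is attained.}

The $r_i$ are the diagonal entries of $OKO^T$. Their sum is the trace of $K$, and each lies between its extreme eigenvalues, which proves (\ref{range}). For the converse we use Horn's theorem \cite{Horn}: if a real vector is majorized by the eigenvalues of a real symmetric matrix $K$, it is the diagonal of $OKO^T$ for some real orthogonal $O$. For three components, majorization means that the sums agree and that all components lie between the smallest and the largest eigenvalue. This is condition (\ref{range}). The required $O$ is realized by the construction of Sec.~II. Equality in (\ref{floor}) holds when $O_1$ is the eigenvector belonging to $k_+$.

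The $ZZH_1^0$ coupling is measured, and this information can be included exactly. Define $\alpha\in[0,\pi/2]$ by
\begin{equation}
\cos^2\alpha=\frac{g^2_{ZZH_1}}{\sum_ig^2_{ZZH_i}} .
\end{equation}
Since $g_{ZZH_i}=2M_Z(OBu)_i$, we have $\cos\alpha=O_1\cdot z$ for a suitable sign of $O_1$, where $z=Bu/|Bu|$ lies in $\Pi$. Let $t$ be a unit vector in $\Pi$ orthogonal to $z$, with $K_{zt}\equiv z^TKt\ge0$. The component $x=O_1\cdot t$ can take any value with $|x|\le\sin\alpha$, and the component of $O_1$ normal to $\Pi$ does not contribute to $r_1$. The possible values of $R$ at fixed $\alpha$ are therefore exactly
\begin{equation}
R=\tau-K_{zz}\cos^2\alpha-2K_{zt}\,x\cos\alpha-K_{tt}\,x^2,\qquad |x|\le\sin\alpha .
\end{equation}
The minimum is at $x=\sin\alpha$ and equals
\begin{equation}
R_-(\alpha)=K_{zz}\sin^2\alpha+K_{tt}\cos^2\alpha-K_{zt}\sin2\alpha
=k_-+(k_+-k_-)\sin^2(\alpha_0-\alpha),
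\label{Ralpha}
\end{equation}
where $\alpha_0\in[0,\pi/2]$ is the angle between $z$ and the eigenvector of $k_+$. If the data give $\alpha\le\alpha_{\max}$, the best lower bound on $R$ is $R_-(\min\{\alpha_{\max},\alpha_0\})$. The aligned case considered in Ref.~\cite{CT} is the single point $\alpha=0$, where $R=K_{tt}$.

It remains to exclude the possibility that the rate (\ref{floor}) belongs to a scalar beyond the kinematic limit. Let $\bar\lambda\ge0$ be an upper bound on the eigenvalues of $L$. Assume $G_\eta G_\rho\ne0$, as is the case for small $Z$--$Z'$ mixing, and define
\begin{equation}
\bar m^2=M_A^2+2\bar\lambda\,\bar v^2,\qquad
\bar v^2=\max(v_\eta^2,v_\rho^2)+v_\chi^2G_\chi^2\left(\frac1{G_\eta^2}+\frac1{G_\rho^2}\right).
\label{mbar}
\end{equation}
The scale $\bar v$ does not grow with $v_\chi$. By Eq.~(\ref{gm}), the last term tends to $v_W^2(\cos2\theta+\omega)^2/\sin^22\theta$ as $v_\chi\to\infty$. {\it For every potential (\ref{pot}), whatever $O$, $m_2$ and $m_3$ may be,}
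\begin{equation}
\sigma_2+\sigma_3\ \ge\ k_-\,\sigma_0(\bar m)\qquad\mbox{\it if}\qquad
\bar m^2\le s+M_Z^2-\tfrac{16}{5}M_Z\sqrt s .
\label{nolose}
\end{equation}
The condition says that a $Z$ recoiling against the mass $\bar m$ has $\gamma\ge8/5$, that is, an energy of at least 146 GeV.

The proof has three steps. First we bound the mass matrix on $\Pi$. For any unit vector $n$,
\begin{equation}
n^TCn=\sum_ac_a^2n_a^2-2\sum_{a<b}c_an_ac_bn_b\le\Big(\sum_a|c_an_a|\Big)^2\le1 .
\end{equation}
If $n$ lies in $\Pi$, the relation $\sum_aq_a=0$ gives $n_\chi=-G_\chi(n_\eta/G_\eta+n_\rho/G_\rho)$. The Cauchy--Schwarz inequality then yields $\sum_av_a^2n_a^2\le\bar v^2$, and Eq.~(\ref{sm}) gives
\begin{equation}
n^T{\cal M}^2n\le M_A^2\,n^TCn+2\bar\lambda\bar v^2\le\bar m^2 .
\label{mom}
\end{equation}

Second, we show that the tangent $\ell$ to $\Psi$ at any $\bar\gamma\ge8/5$ lies below $\Psi$ on the whole real line. For $\gamma>1$,
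\begin{equation}
\Psi'=\frac{3\gamma^3}{\sqrt{\gamma^2-1}},\qquad
\Psi''=\frac{3\gamma^2(2\gamma^2-3)}{(\gamma^2-1)^{3/2}} .
\end{equation}
Thus $\Psi$ is convex for $\gamma\ge\sqrt{3/2}$, and $\ell\le\Psi$ there. Next,
\begin{equation}
\ell(1)=-\sqrt{\frac{\bar\gamma-1}{\bar\gamma+1}}\left(2\bar\gamma^3-\bar\gamma^2-2\bar\gamma-2\right)<0,
\end{equation}
because the cubic equals $0.432$ at $8/5$ and increases beyond it. As $\ell$ is increasing, $\ell<0=\Psi$ for $\gamma\le1$. On the remaining interval $\Psi-\ell$ is concave and nonnegative at both ends, hence nonnegative. Now $\gamma$ is a decreasing linear function of $m^2$. Averaging $\Psi\ge\ell$ with weights $\pi_i\ge0$ of unit sum, we conclude that
\begin{equation}
\sum_i\pi_im_i^2\le\bar m^2\quad\Longrightarrow\quad\sum_i\pi_i\,\sigma_0(m_i)\ge\sigma_0(\bar m),
\label{jensen}
\end{equation}
for any mass $\bar m$ which obeys the condition in (\ref{nolose}).

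Third, since $\Pi$ is a plane, it contains a unit vector $n$ orthogonal to $O_1$. The weights $\pi_i=(O_i\cdot n)^2$ satisfy $\pi_1=0$ and $\pi_2+\pi_3=1$, and $\sum_i\pi_im_i^2=n^T{\cal M}^2n\le\bar m^2$ by Eq.~(\ref{mom}). The matrix $K-k_-nn^T$ is positive semidefinite, so $r_i\ge k_-\pi_i$. Equation~(\ref{jensen}) then gives (\ref{nolose}).

The same argument applies when Eq.~(\ref{Ralpha}) provides a bound $R\ge R_0>0$. Applying the first inequality of (\ref{mom}) to the eigenvectors of $K$ in $\Pi$, we get
\begin{equation}
\sum_{i=2,3}r_i(m_i^2-m_1^2)={\rm tr}\left[K({\cal M}^2-m_1^2)\right]\le\Delta,
\end{equation}
where $\Delta=\max\{0,\ M_A^2\,{\rm tr}(KC)+(2\bar\lambda\bar v^2-m_1^2)\tau\}$. With $\pi_i=r_i/R$ for $i=2,3$, Eq.~(\ref{jensen}) gives
\begin{equation}
\sigma_2+\sigma_3\ge R_0\,\sigma_0(\tilde m),\qquad \tilde m^2=m_1^2+\Delta/R_0,
\label{nolose2}
\end{equation}
provided that $\tilde m$ obeys the condition in (\ref{nolose}).

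Finally we consider two other versions of the model. For $Q_P=0$ we have $e_X=\epsilon_Xe_*$ with $e_*=(g_1,-g_2/c_W^2)$, and $k_-=0$. Both new scalars can then be hidden at any one energy, but not at two. The sums $r_i(s_1)+r_i(s_2)$ obey (\ref{range}) with the eigenvalues of $K(s_1)+K(s_2)$. In this case $E=yy^T$, with $y=2(e_*\cdot u)u/g_1^2-2\Omega\,(e_*\cdot u')u'/g_2^2$. The product of the two eigenvalues is
\begin{equation}
\left[y(s_1)\wedge y(s_2)\right]^2\det(B^TB)=\left[\frac{(e_*\cdot u)(e_*\cdot u')}{g_1g_2}\,S\,\bigl(\Omega(s_1)-\Omega(s_2)\bigr)\right]^2 .
\end{equation}
It is positive for $s_1\ne s_2$, as long as both $Z$ and $Z'$ couple to the electron.

In the minimal model \cite{PPF} the positron belongs to the triplet, so $\epsilon_R'=1+\omega$ and $e_L\wedge e_R=-\tfrac12g_1g_2(1-4s_W^2)\neq0$. The VEVs of the scalar sextet add rows to $B$ and nonnegative terms to the sum in Eq.~(\ref{CB}). The matrix $O$ still has orthonormal columns, even if CP is violated, because the radial modes $\xi_a$ are orthogonal to the Goldstone bosons. Therefore $\sum_ir_i=k_++k_-$ and $r_1\le k_+$, and again $\sum_{i\ne1}r_i\ge k_->0$.

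\section{Results and conclusions}

The numbers in this section are direct evaluations of the formulas above. We take $M_Z=91.19$ GeV, $s_W^2=0.2315$, $g_1=2M_Z/(246\mbox{ GeV})$, unpolarized beams and zero widths. Then $g_2^2/g_1^2=2.660$ for $\beta=-\sqrt3$ and $0.2848$ for $\beta=1/\sqrt3$.

A convenient example is $\cos2\theta=-\omega$, where the $Z$--$Z'$ mixing vanishes for any $v_\chi$ \cite{DMP,BFG} and the tree-level $Z$ couplings are standard. Here $z=(\cos\theta,\sin\theta,0)$ and $t=\pm(\sin\theta,-\cos\theta,0)$. The components of $By_X$ along them are $\epsilon_X$ and $\mp\Omega\,\epsilon_X'\sin2\theta$, and $S^2=1-\omega^2$. Therefore
\begin{equation}
K_{zz}=1,\qquad K_{tt}=\kappa\,S^2\Omega^2,\qquad \delta=3.393\,S^2\Omega^2,
\end{equation}
with $\kappa=6.516$ for $\beta=-\sqrt3$ and $\kappa=4.090$ for $\beta=1/\sqrt3$. Far below the $Z'$ pole, $k_-/K_{tt}$ tends to $0.52$ and $0.83$, respectively. In this regime the most unfavorable scalar mixing removes less than half of the aligned value of $R$.

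Table~\ref{tab} gives four examples. We use $\bar\lambda=2$, which is the largest eigenvalue of $L$ for the choice $\lambda_i=1$ of Ref.~\cite{CT}. The second row guarantees about 300 produced events with 5 ab$^{-1}$ at a 3 TeV collider such as CLIC, although a pair of 2 TeV scalars could not be produced there. The last row refers to a muon collider, for which the formulas are the same. If we lower $M_A$ to 500 GeV in the second row, Eq.~(\ref{nolose}) gives $0.35$ fb. If in addition $\cos\alpha\ge0.99$, Eq.~(\ref{Ralpha}) gives $R_0=0.75$, and Eq.~(\ref{nolose2}) raises the bound to $0.76$ fb. For this last number we used $m_1=125$ GeV and ${\rm tr}(KC)=(1-c_\chi^2)K_{tt}\le K_{tt}$.

\begin{table}
\caption{\label{tab}\footnotesize The aligned rate $K_{tt}$, the eigenvalues $k_\pm$ and the lower bound (\ref{nolose}) on $\sigma_2+\sigma_3$, for $\cos2\theta=-\omega$ and $\bar\lambda=2$. Masses and energies are in TeV.}
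\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$\beta$ & $M_{Z'}$ & $\sqrt s$ & $M_A$ & $\bar m$ & $K_{tt}$ & $k_-$ & $k_+$ & $\sigma_0(\bar m)$ (fb) & Bound (fb)\\ \hline
$-\sqrt3$ & 6 & 1 & 0.4 & 0.625 & 0.0068 & 0.0035 & 1.003 & 3.30 & 0.012\\
$-\sqrt3$ & 6 & 3 & 2 & 2.06 & 0.94 & 0.30 & 1.64 & 0.208 & 0.062\\
$1/\sqrt3$ & 5 & 3 & 2 & 2.04 & 0.095 & 0.078 & 1.02 & 0.218 & 0.017\\
$1/\sqrt3$ & 5 & 10 & 6 & 6.01 & 0.54 & 0.39 & 1.15 & 0.032 & 0.012\\
\end{tabular}
\end{ruledtabular}
\end{table}

The upper bound in (\ref{range}) also restricts the earlier predictions. For $\beta=-\sqrt3$ we have $|q_\eta|^2=g^2/3$ and $|q_\rho|^2=|q_\chi|^2=g_2^2$. For any VEVs, Eq.~(\ref{kpm}) then implies
\begin{equation}
r_i\le\tau\le4\,(s-M_Z^2)^2\,\|D\|^2\;\frac{g_2^2}{g_1^2}\;\frac{\sum_Xw_X|e_X|^2}{g_1^2W},
\end{equation}
and Breit--Wigner widths can only decrease the operator norm $\|D\|$. For the values $\sqrt s=500$ GeV and $M_{Z'}=600$ GeV of Ref.~\cite{CT}, the right-hand side is $4\times4.827\times2.660\times18.34\simeq942$. Since $\sigma_0(360\mbox{ GeV})=10.1$ fb, a scalar of that mass has a cross section below $9.6$ pb. The largest yield quoted there, $1.05\times10^7$ events with $6\times10^4$ pb$^{-1}$, corresponds to 175 pb. No potential can reach it.

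Our bounds have some limitations. They are tree-level statements about production, and a discovery reach would also require radiative corrections, backgrounds and detector effects. The ranges (\ref{range}) and (\ref{Ralpha}) are optimal among all stable potentials, but perturbativity and direct searches can narrow them, and we do not claim that the mass $\bar m$ is optimal. The eigenvalue $k_-$ tends to zero if the $Z'$ decouples or if one of the two doublet VEVs becomes negligible. The masses in Table~\ref{tab} lie above the LHC limit of about 4 TeV found for 3-3-1 models in Ref.~\cite{Alves}, but they are illustrations and not fits to the data. In particular, the model with $\beta=-\sqrt3$ has a broad $Z'$ and a Landau pole at a few TeV \cite{Landau}, so its rows presuppose additional heavy fields that postpone the pole.

In summary, we have found the exact range of the three Higgs-strahlung cross sections in 3-3-1 models with three triplets. When the heavy leptons are charged, the production of a second Higgs boson does not depend on a favorable scalar mixing. Once the collider energy satisfies the condition in (\ref{nolose}), it occurs with a cross section of at least $k_-\sigma_0(\bar m)$, summed over the two nonstandard states.

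\end{document}
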